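\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\covers}{\mathbb{X}_n}
\newcommand{\cho}{\chi^{\textnormal{orb}}}
\newcommand{\cht}{\chi^{\textnormal{top}}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\mog}{\operatorname{mog}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inn}{\textnormal{in}}
\newcommand{\out}{\textnormal{out}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}

\title[Counting convex pieces]{Counting convex pieces in coverings of closed 2-orbifolds via Gauss--Bonnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Klukowski's asymptotic formula for the expected number of points fixed by a finitely generated subgroup in a random action of a closed hyperbolic 2-orbifold group. It includes the theorem of Magee and Puder for orientable surfaces. We count embeddings of a convex suborbifold by a character expansion along its boundary curve, and bound all terms of the expansion at once by using the hyperbolic Gauss--Bonnet formula in the exponents.
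\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a cocompact non-Euclidean crystallographic (NEC) group without reflections. Thus $\Gamma$ is a discrete group of isometries of $\HH$, and $\Sigma=\HH/\Gamma$ is a closed surface, which may be non-orientable and may have cone points. The elements of
\[
\covers=\operatorname{Hom}(\Gamma,S_n)
\]
describe the degree-$n$ coverings of $\Sigma$. Write $\EE_n$ for the average over $\phi\in\covers$, and $\fix_\Lambda(\phi)$ for the set of points of $[n]=\{1,\dots,n\}$ fixed by a subgroup $\Lambda$. For $J\le\Gamma$ let $\cho(J)$ be the orbifold Euler characteristic of $\HH/J$, taken to be $-\infty$ unless $J$ is finitely generated (f.g.). The purpose of this article is to give a simple proof of the main result of \cite{Klu}.

\begin{theorem}[{\cite[Theorem 1.2]{Klu}}]\label{thm:main}
Let $\Lambda\le\Gamma$ be f.g. Then $\cho$ attains a maximum $\chi_{\max}(\Lambda)$ on the subgroups of $\Gamma$ containing $\Lambda$, the set $\mog(\Lambda)$ of maximisers is finite, and
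\[
\EE_n[\#\fix_\Lambda(\phi)]=\#\mog(\Lambda)\cdot n^{\chi_{\max}(\Lambda)}\cdot(1+o(1)).
\]
\end{theorem}

The main step is to count the embeddings of a convex suborbifold $T$ in a random covering. The image of $\partial T$ cuts $\Sigma$ into faces, and the count is a sum over ways of placing an irreducible representation of a symmetric group on each face. A face $f$ carrying a representation of dimension $d_f$ has weight at most about $d_f^{\cho(f)}$. Gauss--Bonnet splits this exponent into area, boundary curvature and exterior angles. Convexity gives the curvature terms the favourable sign, and the angle terms are absorbed by the weights of the crossings, whatever the angles are. What remains is $\prod_fd_f^{-\operatorname{area}(f)/2\pi}$, so only one-dimensional representations survive in the limit.

Beyond textbook material, we quote three estimates about symmetric groups (Theorem~\ref{thm:quoted}). They are the ones already needed to find the asymptotic size of $\covers$, and are also inputs to \cite{Klu}. No result of \cite{Klu} or \cite{MP23} is used. We do not address the higher-order expansions or the algorithms discussed in those papers.

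\subsection{Motivation and related work}

\subsubsection{Earlier proofs}
For orientable surfaces Theorem~\ref{thm:main} is due to Magee and Puder \cite{MP23}, and the question for other groups was raised by Puder and Zimhoni \cite{PZ}. From \cite{MP23} and \cite{Klu} we keep the overall plan: reduce fixed points to embeddings, and count embeddings with characters. Both papers work with subcomplexes of a cell structure fixed in advance. They estimate large and small representations separately, control the small ones by matrix coefficients in the Gelfand--Tsetlin basis and a combinatorial boundary defect, and then run a growing process to improve the defect. In \cite{Klu} that process also needs a specially designed boundary length and a combinatorial Gauss--Bonnet formula. Here the cell structure is drawn by $\partial T$ itself, and none of these steps is needed. Non-orientable orbifolds need no separate treatment either.

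Cassidy \cite{Cas} gave another argument for cyclic subgroups of orientable surface groups, using Weingarten calculus and a truncation from \cite{MPvH}. It shows that the expectation is bounded, and finds the limit when the conjugacy class has a unique shortest representative.

\subsubsection{Lattice gauge theory}
State sums with a representation on each face of a curve and a $6j$-symbol at each crossing go back to Witten \cite[\S2.5]{Wit}. L\'evy \cite{Lev} worked one out in full for unitary groups, and Dahlqvist \cite{Dah} uses spin networks to study large-$N$ limits of Wilson loops. Our Proposition~\ref{prop:formula} is a symmetric group analogue of these formulas. Its local rules (a strand is a restriction from $S_{k+1}$ to $S_k$, a crossing is a transposition) are those of Khovanov's Heisenberg category \cite{Kho}. The two bounds in Lemma~\ref{lem:crossing} reflect the familiar unitarity of $6j$-symbols in two directions. The step we have not seen elsewhere is to interpolate between these bounds using the hyperbolic angle of the crossing (Proposition~\ref{prop:GB}).

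\subsubsection{Overgroups}
Proposition~\ref{prop:resolution} is a version of Takahasi's theorem for free groups \cite{Tak}, whose use in counting fixed points appears in \cite{PP}. It takes the place of the resolutions of \cite{MP22,MP23,Klu}. Its proof is the classical construction of the subsurface filled by a family of geodesics, carried out in $\HH$.

\subsection{Overview and organisation}
Section~\ref{sec:setup} introduces convex pieces and cores. In Section~\ref{sec:master} we state the counting theorem for convex pieces and deduce Theorem~\ref{thm:main}. Section~\ref{sec:rep} proves the inequality for one crossing, Section~\ref{sec:formula} derives the state sum, and Section~\ref{sec:asymptotics} estimates it. Section~\ref{sec:resolutions}, which is independent of the counting, constructs the finite list of relevant overgroups. Two routine lemmas are left to Section~\ref{sec:aux}.

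\subsection{Notation}
Throughout, $\Gamma$ is fixed and $\sim$ means that the ratio tends to $1$.

\smallskip\noindent
\begin{tabular}{rl}
$m_i$ & orders of the cone points of $\Sigma$\\
$\Sigma_\phi$ & the covering $(\HH\times[n])/\Gamma$ of $\Sigma$ defined by $\phi\in\covers$\\
$\Gamma_x$ & stabiliser of $x\in[n]$ under $\phi$\\
$N_r(K)$ & closed $r$-neighbourhood of $K\subseteq\HH$\\
$M(K)$ & the set $\{g\in\Gamma\mid gK\cap K\ne\emptyset\}$\\
$\rho_\lambda,\chi_\lambda,d_\lambda$ & irreducible representation, character and dimension for $\lambda\vdash k$\\
$\tau_m(k)$ & number of solutions of $x^m=1$ in $S_k$\\
$a_m(\lambda)$ & average of $\chi_\lambda$ over these solutions
\end{tabular}

\section{Setup: convex pieces and cores}\label{sec:setup}

We use freely that a closed, connected, locally convex subset of $\HH$ is convex.

\begin{definition}
A \emph{convex piece} $T$ is a finite, possibly empty, disjoint union of compact orbifolds $K/J$, where $J\le\Gamma$ and $K\subseteq\HH$ is a closed convex $J$-invariant set with non-empty interior and smooth, possibly empty, boundary. We require the natural map $p\colon T\to\Sigma$ to be in general position: $p(\partial T)$ contains no cone point, and the only multiple points of $p|_{\partial T}$ are transverse double points. An \emph{embedding} $T\hookrightarrow\Sigma_\phi$ is an injective continuous lift of $p$.
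\end{definition}

If $T=K/J$, covering space theory away from the cone points shows that the lifts of $p$ are the maps $[z]\mapsto[z,x]$ with $x\in[n]$ fixed by $J$. A non-empty intersection $gK\cap K$ always contains a point with trivial stabiliser in $\Gamma$, so such a lift is injective exactly when $M(K)\cap\Gamma_x\subseteq J$. Hence
\begin{equation}\label{eq:emb}
\#\{K/J\hookrightarrow\Sigma_\phi\}=\#\{x\in[n]\mid M(K)\cap\Gamma_x=J\}.
\end{equation}

\subsection{Cores}
Let $J\le\Gamma$ be non-trivial and f.g. If $J$ is finite, it consists of rotations about one point, and we let $K_J$ be that point. Otherwise let $K_J$ be the convex hull of the limit set of $J$. Since $\Gamma$ has no parabolics or reflections, the standard theory (see \cite{Bea}) gives the following.
\begin{enumerate}
\item[(C1)] $K_J=JC$ for some compact set $C$.
\item[(C2)] $K_J$ lies in every non-empty closed convex $J$-invariant set. In particular $L\le J$ implies $K_L\subseteq K_J$.
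\item[(C3)] If $K_J$ is a point then $\cho(J)=1/\#J$, and if it is a line then $\cho(J)=0$. Otherwise $J$ is non-elementary. Then $K_J$ is a region bounded by complete geodesics, $\cho(J)=-\operatorname{area}(K_J/J)/2\pi<0$, the limit set is infinite, and the fixed point pairs of hyperbolic elements are dense among pairs of limit points.
\item[(C4)] For $r>0$, the orbifold $N_r(K_J)/J$ is a compact deformation retract of $\HH/J$, and its boundary is smooth with positive geodesic curvature.
\end{enumerate}

\begin{definition}
For $H\le\Gamma$, we say that $J$ is \emph{embedded in} $H$ if $M(K_J)\cap H=J$.
\end{definition}

\begin{lemma}\label{lem:chi}
If $L$ is embedded in a f.g.\ group $J\neq L$, then $\cho(L)>\cho(J)$.
\end{lemma}
\begin{proof}
The translates of $K_L$ indexed by $J/L$ are disjoint, closed and locally finite, and there are at least two. So they do not cover the connected set $K_J$. Therefore either $K_L$ has smaller dimension than $K_J$, or both are two-dimensional and $K_L/L$ embeds in $K_J/J$ as a proper closed subset, which has smaller area. In both cases (C3) gives the claim.
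\end{proof}

\section{Master counting theorem}\label{sec:master}

The following result is proved in Section~\ref{ssec:pf_master}.

\begin{theorem}\label{thm:master}
Every convex piece $T$ satisfies $\EE_n[\#\{T\hookrightarrow\Sigma_\phi\}]\sim n^{\cho(T)}$.
\end{theorem}

\begin{corollary}\label{cor:core}
Every non-trivial f.g.\ subgroup $J\le\Gamma$ satisfies
\[
\EE_n[\#\{x\in[n]\mid J\text{ is embedded in }\Gamma_x\}]\sim n^{\cho(J)}.
\]
\end{corollary}
\begin{proof}
Write $K_J=JC$ with $C$ compact. By discreteness, $M(N_r(C))=M(C)$ for small $r>0$. Then $M(N_r(K_J))=J\,M(N_r(C))\,J=M(K_J)$. By transversality, a $C^2$-small perturbation of the boundary puts $N_{r/2}(K_J)/J$ in general position, and by (C4) its geodesic curvature stays positive. The result is a convex piece $K/J$ with Euler characteristic $\cho(J)$ and with $K_J\subseteq K\subseteq N_r(K_J)$. Thus $M(K)=M(K_J)$, and we apply Theorem~\ref{thm:master} and \eqref{eq:emb}.
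\end{proof}

\subsection{Resolutions and proof of Theorem~\ref{thm:main}}
The other ingredient is proved in Section~\ref{sec:resolutions}.

\begin{proposition}\label{prop:resolution}
Let $\Lambda\le\Gamma$ be non-trivial and f.g. There is a finite set $\mathcal R$ of f.g.\ overgroups of $\Lambda$ such that, whenever $\Lambda\le H\le\Gamma$, exactly one member of $\mathcal R$ is embedded in $H$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Lambda$ is trivial, it fixes all $n$ points and is the only subgroup with $\cho\geqslant1$, so the theorem holds. Otherwise apply Proposition~\ref{prop:resolution} to the stabiliser of each point fixed by $\Lambda$. This gives
\[
\#\fix_\Lambda(\phi)=\sum_{J\in\mathcal R}\#\{x\in[n]\mid J\text{ is embedded in }\Gamma_x\},
\]
so $\EE_n[\#\fix_\Lambda(\phi)]\sim\sum_{J\in\mathcal R}n^{\cho(J)}$ by Corollary~\ref{cor:core}. If $J\geq\Lambda$ is f.g.\ and not in $\mathcal R$, then the member of $\mathcal R$ embedded in $J$ has strictly larger Euler characteristic, by Lemma~\ref{lem:chi}. So $\chi_{\max}(\Lambda)$ is attained, $\mog(\Lambda)\subseteq\mathcal R$, and the leading terms of the sum are those indexed by $\mog(\Lambda)$.
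\end{proof}

\section{Background: representation theory of $S_n$}\label{sec:rep}

Each irreducible representation of $S_k$ can be realised by orthogonal matrices $\rho_\lambda(g)$ on a real space $V_\lambda$. For $\mu\vdash k$ and $\lambda\vdash k+1$, the branching rule says that $V_\mu$ occurs once in the restriction of $V_\lambda$ if $\mu\subset\lambda$, and does not occur otherwise (see \cite{Sag}). In the first case we fix an isometric intertwiner $\iota_{\lambda\mu}\colon V_\mu\to V_\lambda$ and note that $d_\mu\leqslant d_\lambda$. In the second case we set $\iota_{\lambda\mu}=0$. For uniformly random $g\in S_k$, Schur orthogonality gives
\begin{align}
\EE_g\big[\rho_\mu(g)_{ij}\,\rho_\lambda(g)_{ab}\big]&=d_\mu^{-1}\,(\iota_{\lambda\mu})_{ai}\,(\iota_{\lambda\mu})_{bj},\label{eq:schur1}\\
\EE_g\big[\langle x,\rho_\mu(g)y\rangle^2\big]&=d_\mu^{-1}\,|x|^2\,|y|^2.\label{eq:schur2}
\end{align}
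Orthogonality of characters gives, for $w\in S_k$,
\begin{equation}\label{eq:fourier}
\mathbf 1_{\{w^m=1\}}=\frac{\tau_m(k)}{k!}\sum_{\lambda\vdash k}a_m(\lambda)\chi_\lambda(w).
\end{equation}

\subsection{The weight of a crossing}
Let $\mu\vdash k$, $\lambda,\lambda'\vdash k+1$ and $\nu\vdash k+2$ satisfy $\mu\subset\lambda\subset\nu$ and $\mu\subset\lambda'\subset\nu$. The transposition $s=(k+1,k+2)$ commutes with $S_k$, so by Schur's lemma there is a real number $W=W(\mu,\lambda,\lambda',\nu)$ with
\begin{equation}\label{eq:W}
\iota_{\lambda\mu}^\tp\,\iota_{\nu\lambda}^\tp\,\rho_\nu(s)\,\iota_{\nu\lambda'}\,\iota_{\lambda'\mu}=W\cdot\mathrm{id}_{V_\mu}.
\end{equation}

\begin{lemma}\label{lem:crossing}
For every $\alpha\in[0,\frac12]$ we have $|W|\left(\dfrac{d_\mu d_\nu}{d_\lambda d_{\lambda'}}\right)^{\alpha}\leqslant\sqrt2$.
\end{lemma}
\begin{proof}
The logarithm of the left side is affine in $\alpha$ (unless $W=0$), so it suffices to check the endpoints. At $\alpha=0$, the left side of \eqref{eq:W} is a product of contractions, so $|W|\leqslant1$.

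For $\alpha=\frac12$, put $B=\iota_{\nu\lambda}^\tp\rho_\nu(s)\iota_{\nu\lambda'}$. By \eqref{eq:W} its Hilbert--Schmidt norm satisfies $\|B\|^2\geqslant d_\mu W^2$. Take unit vectors $x\in V_\lambda$ and $y\in V_{\lambda'}$, and define
\[
\psi(g)=\langle\iota_{\nu\lambda}x,\rho_\nu(g)\iota_{\nu\lambda'}y\rangle\qquad(g\in S_{k+2}).
\]
By \eqref{eq:schur2}, the mean of $\psi^2$ is $1/d_\nu$. For $a,b\in S_{k+1}$ we have $\psi(asb)=\langle x,\rho_\lambda(a)B\rho_{\lambda'}(b)y\rangle$. Applying \eqref{eq:schur2} in $a$ and then in $b$ shows that the mean of $\psi^2$ over the double coset $S_{k+1}sS_{k+1}$ is $\|B\|^2/(d_\lambda d_{\lambda'})$. This double coset is $S_{k+2}\setminus S_{k+1}$, which is at least half of the group. Hence $d_\mu W^2/(d_\lambda d_{\lambda'})\leqslant2/d_\nu$.
\end{proof}

\section{A formula for the number of embeddings}\label{sec:formula}

Call a convex piece $T$ \emph{cellular} if $p(\partial T)$ is the 1-skeleton of a cell decomposition of $\Sigma$ whose vertices are the double points and whose faces contain at most one cone point each. In this section $T$ is cellular, and $V,E,F$ are the sets of vertices, edges and faces. Let $m_f$ be the order of the cone point in the face $f$, or $1$ if there is none. For an open cell $c$, let $t_c$ be the number of preimages in $T$ of a non-singular point of $c$, and put $n_c=n-t_c$. We assume that $n$ is large enough for all $n_c$ to be at least $2$. Counting the cells of $T$ gives
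\begin{equation}\label{eq:chiT}
\cho(T)=\sum_vt_v-\sum_et_e+\sum_f\frac{t_f}{m_f}.
\end{equation}

Exactly one arc of $\partial T$ lies over each edge $e$. Let $\inn(e)$ be the face on the side where $T$ adjoins this arc, and $\out(e)$ the face on the other side. Then $n_{\inn(e)}=n_e$ and $n_{\out(e)}=n_e+1$. At a vertex $v$ with $n_v=k$, two such half-sheets of $T$ overlap as in Figure~\ref{fig:crossing}. There is an \emph{inner} corner covered by both, two \emph{side} corners covered by one, and an \emph{outer} corner covered by neither. Their faces have $n_f=k$, $k+1$ and $k+2$ respectively.

\begin{figure}[h]
\begin{tikzpicture}
\fill[gray,opacity=.25](-3,-1.3)rectangle(0,1.3);
\fill[gray,opacity=.25](-3,-1.3)rectangle(3,0);
\draw[thick](-3,0)--(3,0)(0,-1.3)--(0,1.3);
\fill(0,0)circle(2pt);
\node[align=center]at(-1.5,-.65){inner, $\mu$\\$[k]$};
\node[align=center]at(-1.5,.65){side, $\lambda$\\$[k]\cup\{k+1\}$};
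\node[align=center]at(1.5,-.65){side, $\lambda'$\\$[k]\cup\{k+2\}$};
\node[align=center]at(1.5,.65){outer, $\nu$\\$[k+2]$};
\end{tikzpicture}
\caption{The corners at a vertex, with their partitions and their free labels. The two half-sheets of $T$ are shaded.}
\label{fig:crossing}
\end{figure}

A tuple $\vec\lambda=(\lambda_f\vdash n_f)_{f\in F}$ is \emph{admissible} if $\lambda_{\inn(e)}\subset\lambda_{\out(e)}$ for all $e$. Write $d_f=d_{\lambda_f}$. In a factor indexed by a vertex $v$, the letters $\mu,\lambda,\lambda',\nu$ denote the partitions at its four corners as in Figure~\ref{fig:crossing}, and $W_v=W(\mu,\lambda,\lambda',\nu)$.

\begin{proposition}\label{prop:formula}
We have $\sum_{\phi\in\covers}\#\{T\hookrightarrow\Sigma_\phi\}=Q(n)\sum_{\vec\lambda\ \mathrm{admissible}}\omega(\vec\lambda)$, where
\[
Q(n)=\frac{n!\,\prod_en_e!\,\prod_f\tau_{m_f}(n_f)}{\prod_vn_v!\,\prod_fn_f!},\qquad
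\omega(\vec\lambda)=\prod_fa_{m_f}(\lambda_f)\prod_v\frac{W_v}{\sqrt{d_\lambda d_{\lambda'}}}.
\]
\end{proposition}

The proof consists of two lemmas. Orient the edges, and choose a starting point and a direction around each face, all arbitrarily. For $\vec g\in\prod_eS_{n_e}$ define $w_f(\vec g)\in S_{n_f}$ by walking once around $f$. We compose $g_e^{\pm1}$ for each edge traversed, according to its orientation, and the transposition $(n_f-1,n_f)$ for each outer corner passed.

\begin{lemma}\label{lem:words}
We have
\[
\sum_{\phi\in\covers}\#\{T\hookrightarrow\Sigma_\phi\}=\frac{n!}{\prod_vn_v!}\cdot\#\{\vec g\mid w_f(\vec g)^{m_f}=1\text{ for all }f\}.
\]
If all $m_f$ are odd, then $\prod_f\sgn w_f(\vec g)=1$ for every $\vec g$.
\end{lemma}
\begin{proof}
Label the fibre of the covering by $[n]$ over every vertex, and not only over one base vertex. Each $\phi$ gives $(n!)^{\#V-1}$ such labelled coverings. They are the same as tuples $\vec\sigma\in S_n^E$ whose holonomy $h_f$ around each face satisfies $h_f^{m_f}=1$.

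An embedding of $T$ induces injections $p^{-1}(v)\to[n]$. There are $\prod_vn!/n_v!$ families of injections, and by relabelling each occurs equally often. Fix one in which $p^{-1}(v)$ receives the labels greater than $n_v$, with $n_v+1$ and $n_v+2$ given to the two points of $\partial T$. It extends to an embedding if and only if every $\sigma_e$ extends the partial bijection given by the $t_e$ arcs of $T$ over $e$, and the extension is unique. Indeed, the faces impose no further condition, because a connected covering of a face is determined by its boundary circle. It remains to count the possible $\vec\sigma$.

Call a label \emph{free} at a corner or at an end of an edge if $T$ does not occupy the corresponding sheet there. The free labels at the corners are shown in Figure~\ref{fig:crossing}. Those at an end of an edge $e$ are the free labels of the adjacent corner on the side of $\inn(e)$. Renumber each of these sets by $1,2,\dots$ in increasing order. The unprescribed part of $\sigma_e$ then becomes an arbitrary element $g_e\in S_{n_e}$.

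On the side of $\out(e)$ there is one more free label at each end, namely that of the arc of $\partial T$, and $\sigma_e$ matches these two. If we number this extra label $n_e+1$, transport along that side is again $g_e\in S_{n_e}\le S_{n_e+1}$. This numbering is the increasing one, with one exception at each vertex. For the edge separating $[k]\cup\{k+2\}$ from $[k+2]$, the two numberings of the outer corner differ by $(k+1,k+2)$.

Therefore $h_f$ acts on the free labels as $w_f(\vec g)$. On the remaining labels it acts as the holonomy of $T$ over $f$, whose $m_f$-th power is trivial. So $h_f^{m_f}=1$ if and only if $w_f(\vec g)^{m_f}=1$, and the formula follows. If all $m_f$ are odd, the holonomies of $T$ are even permutations, so $\prod_f\sgn w_f(\vec g)=\prod_f\sgn h_f$. This equals $1$ because each $\sigma_e$ occurs twice.
\end{proof}

\begin{lemma}\label{lem:average}
For uniformly random $\vec g$, the average $\EE_{\vec g}\prod_f\chi_{\lambda_f}(w_f(\vec g))$ equals $\prod_vW_v/\sqrt{d_\lambda d_{\lambda'}}$ if $\vec\lambda$ is admissible, and $0$ otherwise.
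\end{lemma}
\begin{proof}
Expand each character as a sum of products of matrix entries. There is one index at each corner, except that an outer corner has two, joined by an entry of the symmetric matrix $\rho_\nu(s)$. Each side of an edge $e$ contributes an entry of the matrix of $g_e$, with row index at the terminal end and column index at the initial end. This holds whichever way the face traverses $e$, because $\rho(g^{-1})=\rho(g)^\tp$.

Average each $g_e$ using \eqref{eq:schur1}. The result vanishes unless $\vec\lambda$ is admissible. In that case $e$ contributes the factor $d_{\inn(e)}^{-1}$ and, at each of its ends, an entry of $\iota$ joining the indices of the two adjacent corners. The sum over indices now factors over the vertices, and $v$ contributes the trace of \eqref{eq:W}, which is $d_\mu W_v$. Share each factor $d_{\inn(e)}^{-1}$ equally between the two ends of $e$. The four edge ends at $v$ have inner partitions $\mu,\mu,\lambda,\lambda'$, so $v$ receives $(d_\mu^2d_\lambda d_{\lambda'})^{-1/2}$.
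\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
In Lemma~\ref{lem:words}, write the number of solutions as $\prod_en_e!$ times the average of $\prod_f\mathbf 1_{\{w_f(\vec g)^{m_f}=1\}}$. Expand each indicator by \eqref{eq:fourier} and apply Lemma~\ref{lem:average}.
\end{proof}

\section{Asymptotics}\label{sec:asymptotics}

\subsection{Auxiliary results}
These are the three estimates that we quote.

\begin{theorem}\label{thm:quoted}
Fix an integer $m\geqslant1$ and real numbers $\beta,\varepsilon>0$.
\begin{enumerate}
\item[(a)] \cite[Theorem 1.1]{LS} As $k\to\infty$ we have $\sum_{\lambda\vdash k}d_\lambda^{-\beta}\to2$.
\item[(b)] \cite[Theorem B(ii)]{MSP} For all large $k$ and all $\lambda\vdash k$ we have $\sum_{x^m=1}|\chi_\lambda(x)|\leqslant d_\lambda^{1/m+\varepsilon}\tau_m(k)$. In particular $|a_m(\lambda)|\leqslant d_\lambda^{1/m+\varepsilon}$.
\item[(c)] \cite{Wil,Mul} For a constant $C_m>0$ we have
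\[
\tau_m(k)\sim C_m\,(k/\mathrm e)^{k(1-1/m)}\exp\Big(\sum_{d\mid m,\ d<m}k^{d/m}/d\Big).
\]
In particular $\tau_m(k)/\tau_m(k-1)\sim k^{1-1/m}$.
\end{enumerate}
\end{theorem}

The next two lemmas are proved in Section~\ref{sec:aux}. The first also follows from \cite[Lemma 2.18]{LS}.

\begin{lemma}\label{lem:sign}
If $m$ is even, the average sign of a solution of $x^m=1$ in $S_k$ tends to $0$ as $k\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:discs}
For every convex piece $T$ there are round discs $D_1,\dots,D_q\subset\Sigma$, containing no cone points, such that $T\sqcup D_1\sqcup\dots\sqcup D_q$ is a cellular convex piece.
\end{lemma}

\subsection{The Gauss--Bonnet bound}
Put $A_f=\operatorname{area}(f)/2\pi>0$.

\begin{proposition}\label{prop:GB}
Let $T$ be cellular. For large $n$, every admissible $\vec\lambda$ satisfies
\[
|\omega(\vec\lambda)|\leqslant2^{\#V/2}\prod_fd_f^{-A_f/2}.
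\]
\end{proposition}
\begin{proof}
Measure angles and curvature in units of $2\pi$. Let $\kappa_e$ be the total geodesic curvature of $e$ as part of the boundary of $\inn(e)$. Convexity says that $\kappa_e\geqslant0$. At a vertex $v$, the inner and outer corners have the same exterior angle $\alpha_v\in(0,\frac12)$, and the side corners have exterior angle $\frac12-\alpha_v$. The Gauss--Bonnet formula for a face $f$ reads
\[
\frac1{m_f}=-A_f+\sum_{e:\ \inn(e)=f}\kappa_e-\sum_{e:\ \out(e)=f}\kappa_e+(\text{sum of the exterior angles of }f).
\]
Use this as the exponent of $d_f$, multiply over all faces, and regroup by edges and vertices:
\[
\prod_fd_f^{1/m_f}\prod_v\frac{|W_v|}{\sqrt{d_\lambda d_{\lambda'}}}
=\prod_fd_f^{-A_f}\prod_e\left(\frac{d_{\inn(e)}}{d_{\out(e)}}\right)^{\kappa_e}\prod_v|W_v|\left(\frac{d_\mu d_\nu}{d_\lambda d_{\lambda'}}\right)^{\alpha_v}.
\]
Each edge factor is at most $1$ by admissibility. Each vertex factor is at most $\sqrt2$ by Lemma~\ref{lem:crossing}. Finally $|a_{m_f}(\lambda_f)|\leqslant d_f^{1/m_f+A_f/2}$ for large $n$, by Theorem~\ref{thm:quoted}(b).
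\end{proof}

\subsection{Proof of Theorem~\ref{thm:master}}\label{ssec:pf_master}
Let $z=2$ if all the orders $m_i$ are odd (in particular if there are no cone points), and $z=1$ otherwise. We show that every convex piece satisfies
\begin{equation}\label{eq:total}
\sum_{\phi\in\covers}\#\{T\hookrightarrow\Sigma_\phi\}\sim z\,(n!)^{1-\cht(\Sigma)}\prod_i\tau_{m_i}(n)\cdot n^{\cho(T)},
\end{equation}
where $\cht(\Sigma)$ is the Euler characteristic of the underlying surface. For $T=\emptyset$ the left side is $\#\covers$, so dividing by this case proves the theorem.

Suppose first that $T$ is cellular. We have $n_c!\sim n!\,n^{-t_c}$, and Theorem~\ref{thm:quoted}(c) gives $\tau_{m_f}(n_f)\sim\tau_{m_f}(n)\,n^{-t_f(1-1/m_f)}$. By \eqref{eq:chiT},
\[
Q(n)\sim(n!)^{1-\cht(\Sigma)}\prod_i\tau_{m_i}(n)\cdot n^{\cho(T)}.
\]
In view of Proposition~\ref{prop:formula}, we must show that $\sum\omega(\vec\lambda)\to z$.

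Each $S_{n_f}$ has exactly two one-dimensional representations. So by Proposition~\ref{prop:GB}, the terms in which some $d_f>1$ have total absolute value at most
\[
2^{\#V/2}\Big(\prod_f\sum_{\lambda\vdash n_f}d_\lambda^{-A_f/2}-2^{\#F}\Big).
\]
This tends to $0$ by Theorem~\ref{thm:quoted}(a). If all $d_f=1$, admissibility and connectedness of $\Sigma$ leave two tuples: all representations are trivial, or all are the sign. By Lemma~\ref{lem:average}, the first contributes $1$ and the second contributes
\[
\prod_fa_{m_f}(\sgn)\cdot\EE_{\vec g}\prod_f\sgn w_f(\vec g).
\]
If all $m_f$ are odd, then $a_{m_f}(\sgn)=1$, and this term equals $1$ by Lemma~\ref{lem:words}. Otherwise it tends to $0$ by Lemma~\ref{lem:sign}. This proves \eqref{eq:total} for cellular $T$.

For general $T$, add the discs of Lemma~\ref{lem:discs} one at a time. A disc $D_j$ has $n$ disjoint embedded lifts to $\Sigma_\phi$. Only $O(1)$ of them meet a given embedded copy of $T\sqcup D_1\sqcup\dots\sqcup D_{j-1}$, uniformly in $n$, $\phi$ and the copy, because a compact subset of $\HH$ meets only finitely many $\Gamma$-translates of another. So every embedding of $T$ has $n^q(1+O(1/n))$ extensions to the cellular piece. The Euler characteristic of that piece is $\cho(T)+q$, and \eqref{eq:total} for $T$ follows.\qed

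\section{Resolutions}\label{sec:resolutions}

Fix a non-trivial f.g.\ subgroup $\Lambda$. Given $H\geq\Lambda$ and a f.g.\ group $L$ with $\Lambda\le L\le H$, define
\[
L^+=\langle M(K_L)\cap H\rangle,\qquad Y_L=L^+K_L.
\]
We record two observations.
\begin{enumerate}
\item[(R1)] The group $L^+\geq L$ is f.g., and for fixed $L$ it takes only finitely many values as $H$ varies. Indeed, by (C1) the set $M(K_L)$ is a finite union of double cosets $LgL$, and $M(K_L)\cap H$ is the union of some of them.
\item[(R2)] The set $Y_L$ is closed and path-connected, and $M(Y_L)\cap H=L^+$. Indeed, the translates of $K_L$ indexed by $L^+/L$ are locally finite by (C1), and each generator of $L^+$ moves $K_L$ to a set meeting it. If $h\in H$ and $hgK_L$ meets $g'K_L$ with $g,g'\in L^+$, then $g'^{-1}hg\in L^+$, so $h\in L^+$.
\end{enumerate}
The point of the next lemma is that two applications of this operation are enough.

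\begin{lemma}\label{lem:twosteps}
The group $\Lambda^{++}$ is embedded in $H$.
\end{lemma}
\begin{proof}
Put $L=\Lambda^+$. It suffices to show that $Y_L$ is convex, since then $K_{L^+}\subseteq Y_L$ by (C2), and (R2) gives $M(K_{L^+})\cap H=L^+$.

If $K_\Lambda$ is a point, then $L$ fixes it and $K_L=K_\Lambda$. If $\Lambda$ is infinite and $K_L$ is a line, then again $K_L=K_\Lambda$. In both cases $L^+=L$, and $Y_L=K_L$ is convex. So assume that $L$ is non-elementary, with limit set $X$.

Let $h\in H\setminus L$. By (R2) the sets $Y_\Lambda$ and $hY_\Lambda$ are disjoint. The two fixed points of a hyperbolic element $g\in L$ are the ends of a bi-infinite path in $Y_\Lambda$: concatenate the $\langle g\rangle$-translates of a path from a point $y$ to $gy$. The same holds for $hLh^{-1}$ and $hY_\Lambda$. Disjoint paths cannot have linked endpoints, that is, four distinct endpoints alternating around the circle. Linking is an open condition, so by the density statement in (C3) no pair in $X$ is linked with a pair in $hX$.

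It follows that $hX\not\subseteq X$, since otherwise any four points of $hX$ would give linked pairs. So $hX$ meets a complementary arc of $X$. The endpoints of this arc lie in $X$, so $hX$ is contained in its closure. Hence $K_L$ and $hK_L$ lie on opposite sides of a boundary geodesic $\ell$ of $K_L$. If they meet, they meet at a point of $\ell$. The boundary geodesic of $hK_L$ through that point cannot cross $\ell$, so it equals $\ell$.

Thus two distinct translates of $K_L$ in $Y_L$ are either disjoint or glued from opposite sides along a whole boundary geodesic. A point on two translates is therefore interior to $Y_L$. Near any other of its points, $Y_L$ coincides with a single translate. So $Y_L$ is locally convex, and being closed and connected it is convex.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:resolution}]
Let $c(H)$ be the group $\Lambda^{++}$ computed in $H$, and put $\mathcal R=\{c(H)\mid\Lambda\le H\le\Gamma\}$. This is a finite set of f.g.\ overgroups of $\Lambda$ by (R1), and $c(H)$ is embedded in $H$ by Lemma~\ref{lem:twosteps}.

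For uniqueness, suppose that a f.g.\ group $J\geq\Lambda$ is embedded in $H$. For f.g.\ $L$ with $\Lambda\le L\le J$ we have $M(K_L)\cap H\subseteq M(K_J)\cap H=J$, so $L^+$ is the same whether computed in $H$ or in $J$. Hence $c(H)=c(J)$. If moreover $J\in\mathcal R$, say $J=c(H')$, then $J$ is also embedded in $H'$. So $c(H)=c(J)=c(H')=J$.
\end{proof}

\section{Proofs of auxiliary results}\label{sec:aux}

\subsection{Lemma~\ref{lem:sign}}
Let $x$ be a uniformly random solution of $x^m=1$ in $S_k$, and let $P$ be the number of two-element sets preserved by $x$. As $m$ is even, multiplication by $(i,j)$ is a sign-reversing involution on the solutions preserving $\{i,j\}$. Hence $\EE[P\sgn x]=0$. By Theorem~\ref{thm:quoted}(c),
\[
\EE P=k(k-1)\frac{\tau_m(k-2)}{\tau_m(k)}\sim k^{2/m}.
\]
In the same way, disjoint pairs of sets contribute $(1+o(1))k^{4/m}$ to $\EE P^2$, and overlapping pairs contribute $O(k^{3/m})$. So $P/\EE P\to1$ in $L^2$, and $\EE[\sgn x]=\EE[(1-P/\EE P)\sgn x]\to0$.\qed

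\subsection{Lemma~\ref{lem:discs}}
Remove from $\Sigma$ small open discs around the cone points, with closures disjoint from each other and from $p(\partial T)$. What remains is a compact connected set $\Sigma_0$. Cover it by the interiors of finitely many round discs $D_j$, all meeting $\Sigma_0$ and all of the same very small radius. Moving their centres slightly, we put the circles $\partial D_j$ and the curves of $p(\partial T)$ in general position. Let $G$ be the union of all these circles and curves.

Overlapping discs of equal radius have intersecting boundaries, so the union of the circles is connected. Each curve of $p(\partial T)$ is too large to lie in one $D_j$, so it crosses a circle. Thus $G$ is a connected graph whose vertices are its double points.

A component $f$ of $\Sigma\setminus G$ lies in some $D_j$ if it meets $\Sigma_0$, and in one of the removed discs otherwise. In particular it contains at most one cone point. A simple closed curve in $f$ bounds a subdisc of this small disc. The graph $G$ is connected, avoids the curve and is too large to lie in the subdisc, so it avoids the subdisc. Hence $f$ is simply connected, and so it is an open disc.\qed

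\end{document}
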